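\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3truecm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}[1]{\mathbf{1}_{#1}}
\renewcommand{\bar}{\overline}
\newcommand{\gqu}{\succeq_{\mathrm{qu}}}
\newcommand{\gan}{\succeq_{\mathrm{an}}}

\begin{document}
\title[Strict comparison under variability and weaker orders]{Strict comparison for the Lyapunov exponents of the simple random walk in random potentials under variability and weaker orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
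We study how the quenched and annealed Lyapunov exponents of the simple random walk in an i.i.d.~nonnegative potential on $\Z^d$ depend on the law of the potential.
Kubota proved that they are strictly monotone for stochastic domination, with an extra hypothesis in the one-dimensional annealed case, and conjectured that the variability order of van den Berg and Kesten is enough.
We prove this conjecture for all $d \geq 1$, without the extra hypothesis and with a lower bound of sharp order.
We also prove strict monotonicity for still weaker orders.
For the annealed exponent in every dimension, and for the quenched exponent in one dimension, our orders are the weakest mixture-stable orders for which even the non-strict comparison holds.
Finally, we compare the rate functions, including on the boundary of the $\ell^1$-unit ball.
\end{abstract}

\maketitle

\section{Introduction}
A simple random walk that is killed by a random potential reaches a distant site with exponentially small probability, and the rate of decay is called the Lyapunov exponent.
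This article asks which changes in the law of the potential force the exponent to increase strictly.
We show that making the potential less variable always does so.
We then look for the weakest order between laws that has this effect, and draw the consequences for the large deviation rate functions.

\subsection{The model}
Let $(S_k)_{k \geq 0}$ be the simple random walk on $\Z^d$, $d \geq 1$, with law $P^x$ and expectation $E^x$ when started at $x$.
Put $H(y):=\inf\{k \geq 0:S_k=y\}$ and $H^+(y):=\inf\{k \geq 1:S_k=y\}$, and let
\begin{align*}
	r_d:=P^0(H^+(0)<\infty)
\end{align*}
be the return probability.
The \emph{potential} $\omega=(\omega(z))_{z \in \Z^d}$ consists of i.i.d.~$[0,\infty)$-valued random variables, independent of the walk, with law $\P$ and expectation $\E$.
We write $\phi$ for the distribution function of $\omega(0)$, and we identify a distribution function with the corresponding measure.
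Set
\begin{align*}
	e(x,y,\omega):=E^x\Biggl[ \exp\Biggl\{ -\sum_{k=0}^{H(y)-1}\omega(S_k) \Biggr\} \1{\{H(y)<\infty\}} \Biggr].
\end{align*}
The \emph{quenched} and \emph{annealed travel costs} are
\begin{align*}
	a(x,y,\omega):=-\log e(x,y,\omega),\qquad b_\phi(x,y):=-\log\E[e(x,y,\omega)].
\end{align*}
The only moment assumption in this article is the following one, without which the one-dimensional quenched exponent is infinite.
\begin{itemize}
	\item[\bf (Qu)] In quenched statements for $d=1$, all distribution functions have finite mean.
\end{itemize}

The next proposition is due to Zerner~\cite[Proposition~4]{Zer98}, Flury~\cite[Theorem~A]{Flu07} and Mourrat~\cite[Theorem~1.1]{Mou12}.

\begin{prop}\label{prop:lyap}
There are seminorms $\alpha_\phi$ and $\beta_\phi$ on $\R^d$, the \emph{quenched} and \emph{annealed Lyapunov exponents}, such that for every $x \in \Z^d$,
\begin{align*}
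	\frac1n a(0,nx,\omega) \to \alpha_\phi(x) \quad \text{in probability},\qquad
	\frac1n b_\phi(0,nx) \to \beta_\phi(x).
\end{align*}
If $\phi$ has finite mean, the first convergence also holds in $L^1(\P)$.
\end{prop}

Let $\alpha_\phi(\lambda,\cdot)$ and $\beta_\phi(\lambda,\cdot)$ be the exponents of the potential $\omega+\lambda$, and put
\begin{align}\label{eq:rates}
	I_\phi(x):=\sup_{\lambda \geq 0}(\alpha_\phi(\lambda,x)-\lambda),\qquad
	J_\phi(x):=\sup_{\lambda \geq 0}(\beta_\phi(\lambda,x)-\lambda).
\end{align}
When $0$ belongs to the support of $\phi$, these are the rate functions for $S_n/n$ under the quenched and annealed path measures \cite{Flu07,Mou12,Zer98}.
They vanish at the origin and are infinite for $\|x\|_1>1$.

\subsection{Main results}
Let $F$ and $G$ be distribution functions on $[0,\infty)$.
Following van den Berg and Kesten~\cite{vdBK93}, we say that $G$ is \emph{more variable} than $F$ if
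\begin{align*}
	\int h\,dG \leq \int h\,dF \quad \text{for every concave nondecreasing } h:[0,\infty) \to \R.
\end{align*}
This holds if $F \leq G$, and also if $G$ is a mean-preserving spread of $F$.

\begin{thm}\label{thm:var}
Let $d \geq 1$, $0<t_0 \leq t_1<\infty$ and $p>0$.
There is a constant $C_1=C_1(d,t_0,t_1,p)>0$ with the following property.
If $G$ is more variable than $F$, and $F$ or $G$ gives mass at least $4p$ to $[t_0,t_1]$, then for all $x \in \R^d$ both $\alpha_F(x)-\alpha_G(x)$ and $\beta_F(x)-\beta_G(x)$ are at least
\begin{align*}
	C_1\|x\|_1 \biggl( \int e^{-t}\,dG(t)-\int e^{-t}\,dF(t) \biggr).
\end{align*}
The difference of the two integrals is positive unless $F \equiv G$.
\end{thm}

If $F \not\equiv G$, suitable $t_0$, $t_1$ and $p$ always exist.
Hence both exponents are strictly monotone for the variability order.

Much less than variability is needed for strictness.
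Define
\begin{align*}
	\Psi(r)&:=\int \frac{1}{e^t-r}\,(dG-dF)(t), && r<1,\\
	\Xi(c)&:=\int \log(1+ce^{-t})\,(dG-dF)(t), && c \geq 0,\\
	\Theta(r)&:=\int \log(e^t-r)\,(dF-dG)(t), && r<1,
\end{align*}
where $\Theta$ is used only for laws with finite means.
We introduce two relations:
\begin{itemize}
	\item $F \gan G$ means that $\Psi \geq 0$ on $[0,r_d)$.
	\item For $d \geq 2$, $F \gqu G$ means that
		\begin{align}\label{eq:C}
			\Psi \geq 0 \text{ on } [0,r_d) \quad \text{and} \quad \Xi \geq 0 \text{ on } (0,\infty).
		\end{align}
		For $d=1$, it means that $\Theta \geq 0$ on $[0,1)$.
\end{itemize}
Both relations hold when $G$ is more variable than $F$, and the converse is false (Lemma~\ref{lem:var} and Remark~\ref{rem:examples}).
Expanding $\Psi$ in a power series shows that $F \gan G$ also follows from the Laplace transform inequalities $\int e^{-kt}\,dF \leq \int e^{-kt}\,dG$, $k \in \N$.

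\begin{thm}\label{thm:qu}
Let $d \geq 1$, $F \gqu G$ and $F \not\equiv G$.
Then there is $C_2=C_2(d,F,G)>0$ such that
\begin{align*}
	\alpha_F(x)-\alpha_G(x) \geq C_2\|x\|_1,\qquad x \in \R^d.
\end{align*}
\end{thm}

\begin{thm}\label{thm:an}
Let $d \geq 1$, $F \gan G$ and $F \not\equiv G$.
Then there is $C_3=C_3(d,F,G)>0$ such that
\begin{align*}
	\beta_F(x)-\beta_G(x) \geq C_3\|x\|_1,\qquad x \in \R^d.
\end{align*}
\end{thm}

For the rate functions we have the following result, in which $\xi_1,\dots,\xi_d$ are the coordinate vectors.

\begin{thm}\label{thm:rate}
Let $F \not\equiv G$.
\begin{enumerate}
	\item Let $0<\|x\|_1<1$. Then $F \gqu G$ implies $I_F(x)>I_G(x)$, and $F \gan G$ implies $J_F(x)>J_G(x)$.
	\item Let $\|x\|_1=1$ and let $G$ be more variable than $F$. Then
		\begin{align*}
			J_F(x)-J_G(x)=\log\frac{\int e^{-t}\,dG(t)}{\int e^{-t}\,dF(t)}>0.
		\end{align*}
		If $x \notin \{\pm\xi_1,\dots,\pm\xi_d\}$ and $I_G(x)<\infty$, then also $I_F(x)>I_G(x)$.
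	\item For every $\phi$ and $i$, we have $I_\phi(\pm\xi_i)=\log(2d)+\int t\,d\phi(t)$.
\end{enumerate}
\end{thm}

Our last theorem explains in what sense the two orders are optimal.
Write $F^{\phi,\epsilon}:=(1-\epsilon)\phi+\epsilon F$, and let $\omega^{z,t}$ be the potential $\omega$ with its value at $z$ replaced by $t$.

\begin{thm}\label{thm:opt}
The following equivalences hold.
\begin{enumerate}
	\item For $d \geq 1$, $F \gan G$ if and only if $\beta_{F^{\phi,\epsilon}} \geq \beta_{G^{\phi,\epsilon}}$ for all $\phi$ and all $\epsilon \in (0,1]$.
	\item For $d=1$, $F \gqu G$ if and only if $\alpha_{F^{\phi,\epsilon}} \geq \alpha_{G^{\phi,\epsilon}}$ for all $\phi$ and all $\epsilon \in (0,1]$.
	\item For $d \geq 2$, $F \gqu G$ if and only if
		\begin{align*}
			\int a(0,y,\omega^{z,t})\,dF(t) \geq \int a(0,y,\omega^{z,t})\,dG(t)
		\end{align*}
		for all distinct nonzero sites $y,z$ and all $\omega \in [0,\infty)^{\Z^d}$.
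\end{enumerate}
In (1) and (2), it is enough to let $\phi$ range over point masses.
\end{thm}

\begin{rem}
An order defined by comparing the integrals of a class of test functions is preserved under mixing with a point mass.
So if $\beta$ is monotone for such an order, then that order implies $\gan$, and $\beta$ is automatically strictly monotone for it.
The same is true of $\alpha$ and $\gqu$ when $d=1$.
For $\alpha$ in $d \geq 2$ our result is weaker.
Part~(3) shows that $\gqu$ is optimal for a change of law at a single site, but we do not know whether (2) extends to $d \geq 2$.
\end{rem}

We now relate these results to earlier work.
The closest is Kubota's article~\cite{Kub20}.
Its Theorems~1.4 and 1.5 give the conclusions of Theorems~\ref{thm:qu} and \ref{thm:an} when $F \leq G$ and $F \not\equiv G$, under the additional hypothesis $F(0)<e^{-\beta_G(1)}$ in the one-dimensional annealed case.
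Three questions are left open there:
whether variability suffices, whether the additional hypothesis always holds, and whether the rate functions can be compared at $\|x\|_1=1$.
(The definition of variability printed in \cite{Kub20} has convex test functions. We use the concave ones of \cite{vdBK93}, to which it refers.)
Theorem~\ref{thm:var}, Remark~\ref{rem:hyp} and Theorem~\ref{thm:rate} answer these questions, respectively.

In \cite{Kub22}, Kubota treated Bernoulli potentials by Russo's formula.
He bounded the differences of the exponents from above and below by constant multiples of the difference of the parameters, as long as these stay away from $0$ and $1$.
Theorem~\ref{thm:var} extends the lower bounds to general laws, with a less explicit constant.
His upper bounds show that its linear order cannot be improved.

The non-strict inequality for $\alpha$ under the variability order goes back to Zerner~\cite{Zer98}, and Nguyen~\cite{Ngu16} proved non-strict comparisons for directed polymers.
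In first passage percolation, strict inequalities are due to van den Berg and Kesten~\cite{vdBK93} and Marchand~\cite{Mar02}.
For Brownian motion, Rue\ss~\cite{Rue16} showed that a nondeterministic potential has a strictly smaller quenched exponent than the averaged potential.

Several of our tools have precedents.
Formula \eqref{eq:one} below is a rank-one perturbation identity of the type used in \cite[Lemma~12]{Zer98}, and the interpolation between $G$ and $F$ extends the use of Russo's formula in \cite{Kub22}.
The coarse graining in Lemma~\ref{lem:obst} is standard \cite{Szn98,KM12,Kub20}.
A last-exit decomposition similar to Lemma~\ref{lem:box} appears in Kosygina and Mountford~\cite[Section~2]{KM12}.

\subsection{Organization of the paper}
Section~\ref{sect:pre} computes the exact effect of changing the law from $G$ to $F$ at one site.
The effect is expressed through $\Psi$ near the weight of the excursions from that site.
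Since $\Psi$ is analytic, a suitable local configuration of the potential keeps this weight away from the zeros of $\Psi$.
We also prove the estimates which show that such configurations contribute in proportion to the distance traveled.

Sections~\ref{sect:qu} and \ref{sect:an} add up these effects along the segment of laws from $G$ to $F$, which gives Theorems~\ref{thm:var}, \ref{thm:qu} and \ref{thm:an}.
Section~\ref{sect:rate} proves Theorem~\ref{thm:rate}.
On the boundary of the unit ball excursions are suppressed, and the strict inequality comes from the turns of the path instead.
Section~\ref{sect:opt} proves Theorem~\ref{thm:opt}, mainly by studying dilute perturbations of a constant potential.

Here is some general notation.
We write $\Lambda_R(z):=\{v \in \Z^d:\|v-z\|_\infty \leq R\}$, $t^+:=\max\{t,0\}$, and $\delta_t$ for the point mass at $t$.
For $0 \leq s \leq 1$, put $F_s:=(1-s)G+sF$, and let $\P_s$ and $\E_s$ refer to the i.i.d.~potential with marginal $F_s$.
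The target site is $y \neq 0$, and $N:=\|y\|_1$.
``With high probability'' means with probability tending to one as $N \to \infty$.

\section{Preliminary}\label{sect:pre}
\subsection{The dependence on one site}
A \emph{path} is a finite nearest-neighbor sequence $\gamma=(\gamma_0,\dots,\gamma_{|\gamma|})$.
Given $\lambda \geq 0$, its \emph{weight} is
\begin{align*}
	w(\gamma):=(2d)^{-|\gamma|}\exp\Biggl\{ -\sum_{k=0}^{|\gamma|-1}(\omega(\gamma_k)+\lambda) \Biggr\}.
\end{align*}
We take $\lambda=0$ except in this subsection, Lemma~\ref{lem:interp} and Section~\ref{sect:rate}.
Let $\Gamma$ be the set of paths from $0$ to $y$ that visit $y$ only at their end.
Each of them visits at least $N$ distinct sites other than $y$.
Their total weight is $Z:=e(0,y,\omega+\lambda) \leq 1$.

For $z \neq y$, put $u_z:=e^{-\omega(z)}$ and define $A_z$, $B_z$ and $q_z$ as follows:
\begin{itemize}
	\item $A_z$ is the total weight of the paths in $\Gamma$ that avoid $z$.
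	\item $u_zB_z$ is the total weight of the paths in $\Gamma$ that visit $z$ exactly once.
	\item $u_zq_z$ is the total weight of the excursions from $z$ that avoid $y$. An excursion is a path of positive length that visits $z$ exactly at its two ends.
\end{itemize}
None of $A_z$, $B_z$, $q_z$ depends on $\omega(z)$, and $0 \leq q_z<r_d$.
The paths in $\Gamma$ with exactly $k \geq 1$ visits to $z$ have total weight $B_zu_z^kq_z^{k-1}$.
Therefore
\begin{align}\label{eq:one}
	Z=A_z+\frac{B_z}{e^{\omega(z)}-q_z}.
\end{align}
Let $A>0$, $B \geq 0$, $0 \leq q<1$ and $\kappa:=B/A$.
Since $\log(A+B/(e^t-q))=\log A+\int_{q-\kappa}^q(e^t-r)^{-1}\,dr$, we have
\begin{align}\label{eq:Delta}
\begin{split}
	\int \log\Bigl( A+\frac{B}{e^t-q} \Bigr)\,(dG-dF)(t)
	&=\int_{q-\kappa}^q \Psi(r)\,dr\\
	&=\int_{(q-\kappa)^+}^q \Psi(r)\,dr+\Xi((\kappa-q)^+).
\end{split}
\end{align}
If \eqref{eq:C} holds and $q<r_d$, both terms in the last line are nonnegative.

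\begin{lem}\label{lem:var}
Let $G$ be more variable than $F$.
Then $\Psi(0) \geq 0$, with equality only if $F \equiv G$, and
\begin{align*}
	\Psi(r) \geq \Psi(0) \quad (0 \leq r<1),\qquad
	\Xi(c) \geq \frac{c}{(1+c)^2}\Psi(0) \quad (c \geq 0).
\end{align*}
In every dimension, \eqref{eq:C}, $F \gan G$ and $F \gqu G$ hold.
\end{lem}
\begin{proof}
Put $D(v):=\int (t \wedge v)\,(dF-dG)(t)=\int_0^v(G(t)-F(t))\,dt$.
This function is continuous and nonnegative, and it vanishes identically only if $F \equiv G$.
A convex $C^2$ function $h$ that tends to zero at infinity satisfies $h(t)=\int_0^\infty(v-t \wedge v)h''(v)\,dv$.
Hence
\begin{align*}
	\int h\,(dG-dF)=\int_0^\infty D(v)h''(v)\,dv.
\end{align*}
In particular $\Psi(0)=\int_0^\infty D(v)e^{-v}\,dv$.
For $h(t)=(e^t-r)^{-1}=\sum_{k \geq 1}r^{k-1}e^{-kt}$ we have $h''(v) \geq e^{-v}$.
For $h(t)=\log(1+ce^{-t})$ we have $h''(v)=ce^{-v}(1+ce^{-v})^{-2} \geq c(1+c)^{-2}e^{-v}$.
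Finally, $\Theta \geq 0$ on $[0,1)$ because $\log(e^t-r)$ is concave and increasing in $t$.
\end{proof}

\subsection{Sites of high potential near the path}
The next estimate has an exceptional event so small that it serves the annealed case as well as the quenched one.

\begin{lem}\label{lem:obst}
Let $0<t_0 \leq t_1<\infty$ and $p>0$.
There are $\theta,\delta>0$ and $R_0,N_0 \in \N$, depending only on $d$, $t_0$, $t_1$ and $p$, with the following property.
Let $\mathcal{E}$ be the event that every $\gamma \in \Gamma$ meets $\Lambda_{R_0}(z)$ for at least $\delta N$ sites $z$ with $\omega(z)>\theta$.
If $\phi$ gives mass at least $p$ to $[t_0,t_1]$ and $N \geq N_0$, then
\begin{align*}
	\P(\mathcal{E}^c) \leq \tfrac12\E[Z] \leq \tfrac12.
\end{align*}
\end{lem}
\begin{proof}
Put $\mu:=pe^{-t_1}$.
A single shortest path gives $\E[Z] \geq (\mu/(2d))^N$.

First let $d \geq 2$, and take $\theta:=t_0/2$.
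Partition $\Z^d$ into the cubes $Lv+[0,L)^d$, $v \in \Z^d$, and call a cube empty if $\omega \leq \theta$ on it.
Let $N \geq dL$ and $k:=\lfloor \|y\|_\infty/L \rfloor \geq N/(2dL)$.
By loop erasure, the cubes visited by any $\gamma \in \Gamma$ include a self-avoiding nearest-neighbor chain of $k$ cubes starting from the cube of $0$.
There are at most $(2d)^k$ such chains.
For each of them, the probability that at least half of its cubes are empty is at most $2^k(1-p)^{L^dk/2}$.
Since $d \geq 2$, we can choose $L$ with
\begin{align*}
	\bigl( 4d(1-p)^{L^d/2} \bigr)^{1/(2dL)} \leq \frac{\mu}{4d}.
\end{align*}
With $R_0:=L$ and $\delta:=1/(4dL)$, this gives $\P(\mathcal{E}^c) \leq (\mu/(4d))^N \leq \E[Z]/2$.

Now let $d=1$.
By symmetry we may take $y=N$.
Choose $L$ with $\sum_{\ell=1}^L 1/\ell \geq 8/\mu$.
Since $P^0(H(\ell)<H^+(0))=1/(2\ell)$, there is $\theta \in (0,t_0)$ such that
\begin{align*}
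	E^0\bigl[ e^{-\theta H(\ell)}\1{\{H(\ell)<H^+(0)\}} \bigr] \geq \frac{1}{4\ell},\qquad 1 \leq \ell \leq L.
\end{align*}
Put $\varrho:=\phi(\theta)$ and $f_\ell:=\mu\varrho^{\ell-1}/(4\ell)$.
Take $0=x_0<\dots<x_j=N$ with all gaps at most $L$.
Consider the event that $\omega \in [t_0,t_1]$ at $x_0,\dots,x_{j-1}$ and $\omega \leq \theta$ at the other sites of $[0,N)$.
Keep only the walks that, on first reaching $x_{i-1}$, go on to $x_i$ before returning to $x_{i-1}$, for every $i$.
We see that this event contributes at least $\prod_i f_{x_i-x_{i-1}}$ to $\E[Z]$.
Different sequences give disjoint events.
Hence $\E[Z] \geq U_N$, where
\begin{align*}
	U_0:=1,\qquad U_n:=\sum_{\ell=1}^{L \wedge n}f_\ell U_{n-\ell}.
\end{align*}
Let $\zeta:=\max\{2^{1/L}\varrho,\mu/4\} \leq 2$.
Then $\sum_{\ell \leq L}f_\ell\zeta^{-\ell} \geq 1$.
Indeed, if $\zeta=\mu/4$ the first term equals $1$, and otherwise the sum is at least $(\mu/8)\sum_{\ell \leq L}1/\ell$.
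For $n<L$ we have $U_n \geq (\mu/4)^n \geq (\mu/8)^L\zeta^n$.
Induction now yields
\begin{align}\label{eq:renewal}
	\E[Z] \geq (\mu/8)^L\zeta^N.
\end{align}
Take $R_0:=1$.
On $\mathcal{E}^c$, fewer than $\delta N$ sites of $[0,N)$ have potential above $\theta$.
So for $\delta \leq 1/2$,
\begin{align*}
	\P(\mathcal{E}^c) \leq \sum_{j<\delta N}\binom{N}{j}\varrho^{(1-\delta)N}
	\leq \biggl( \frac{2^{-(1-\delta)/L}(4/\mu)^\delta}{\delta^\delta(1-\delta)^{1-\delta}} \biggr)^N\zeta^N.
\end{align*}
The expression in parentheses is less than $1$ for small $\delta$.
Comparing with \eqref{eq:renewal} finishes the proof.
\end{proof}

\begin{rem}\label{rem:hyp}
By \eqref{eq:renewal}, $\phi(0)<e^{-\beta_\phi(1)}$ for every $\phi \neq \delta_0$ in $d=1$.
This can also be deduced from the mass gap estimate in \cite[Section~3]{KM12}.
Since $\beta_{\delta_0}=0$, it follows that $F(0)<e^{-\beta_G(1)}$ whenever $F \leq G$ and $F \not\equiv G$.
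Thus the additional hypothesis of \cite[Theorem~1.5]{Kub20} is always satisfied.
\end{rem}

From here to the end of Section~\ref{sect:an}, we assume $F \not\equiv G$.
We fix $t_0$, $t_1$ and $p$ such that $F$ or $G$ gives mass at least $4p$ to $[t_0,t_1]$.
Then Lemma~\ref{lem:obst} applies to $F_s$ for all $s \in [1/4,3/4]$, and $\theta$, $\delta$, $R_0$ denote its constants.

\subsection{Changing the potential in a box}
Let $R \geq R_0$ and $\mathcal{V}:=\{z:y \notin \Lambda_R(z)\}$.
For $z \in \mathcal{V}$, let $\bar{A}_z$ be the total weight of the paths in $\Gamma$ that avoid $\Lambda_R(z)$.
At most $(2R+1)^d$ sites lie outside $\mathcal{V}$.
So, by the definition of $\mathcal{E}$, for $N \geq 2(2R+1)^d/\delta$,
\begin{align}\label{eq:count}
	\sum_{z \in \mathcal{V}:\,\omega(z)>\theta}(Z-\bar{A}_z) \geq \frac{\delta N}{2}Z\1{\mathcal{E}}.
\end{align}

\begin{lem}\label{lem:box}
Let $M \geq 0$, $C:=(2d)^{dR}/(1-e^{-\theta})$ and $c:=(2de^M)^{-2dR}$.
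For each $z \in \mathcal{V}$ there is a random variable $W_z \geq 0$, not depending on the potential in $\Lambda_R(z)$, such that:
\begin{enumerate}
	\item $A_z \leq \bar{A}_z+CW_z$;
	\item $Z \leq \bar{A}_z+CW_z$ if $\omega(z)>\theta$;
	\item $B_z \geq cW_z$ if $\omega \leq M$ on $\Lambda_R(z)$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\Lambda:=\Lambda_R(z)$.
For $v \in \Lambda$, let $W^{\mathrm{in}}(v)$ be the total weight of the paths from $0$ to $v$ that avoid $y$ and visit $\Lambda$ only at their end.
Let $u_vW^{\mathrm{out}}(v)$ be the total weight of the paths from $v$ to $y$ that visit $\Lambda$ only at their start and $y$ only at their end.
Neither $W^{\mathrm{in}}$ nor $W^{\mathrm{out}}$ depends on the potential in $\Lambda$.
Put
\begin{align*}
	W_z:=\sum_{v,v' \in \Lambda}W^{\mathrm{in}}(v)W^{\mathrm{out}}(v').
\end{align*}
Cutting a path at its first and last visits to $\Lambda$ gives
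\begin{align*}
	Z-\bar{A}_z=\sum_{v,v' \in \Lambda}W^{\mathrm{in}}(v)\,g(v,v')\,W^{\mathrm{out}}(v'),
\end{align*}
where $g(v,v')$ is $u_{v'}$ times the total weight of the paths from $v$ to $v'$ that avoid $y$.
The same formula holds for $A_z-\bar{A}_z$, with the middle paths also avoiding $z$.

Let $\ell_z(k)$ be the number of visits of the walk to $z$ before time $k$.
In both (1) and (2), the middle factor is at most
\begin{align*}
	E^v\Biggl[ \sum_{k \geq 0}\1{\{S_k=v'\}}e^{-\theta\ell_z(k)} \Biggr].
\end{align*}
Started at $v'$, the walk visits $z$ before time $H^+(v')$ with probability at least $(2d)^{-dR}$.
By the strong Markov property, the expectation is at most $\sum_{j \geq 0}(1-1/C)^j=C$.

For (3), use as middle path a shortest path from $v$ to $z$ followed by a shortest path from $z$ to $v'$.
It stays in $\Lambda$, has at most $2dR$ steps and visits $z$ once.
\end{proof}

\subsection{Controlling the excursion weight}
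For $\eta \in [0,\infty)^{\Z^d}$, put
\begin{align*}
	q(\eta):=E^0\Biggl[ \exp\Biggl\{ -\sum_{k=1}^{H^+(0)-1}\eta(S_k) \Biggr\}\1{\{H^+(0)<\infty\}} \Biggr].
\end{align*}
We write $q(t)$ when $\eta \equiv t$.
The function $t \mapsto q(t)$ decreases continuously from $r_d$ to $0$.
Let $\rho_R:=P^0(R<H^+(0)<\infty)+1/R$, which tends to zero.
Separating the excursions of length at most $R$ from the longer ones shows that for $z \in \mathcal{V}$,
\begin{align}\label{eq:local}
	\max_{v \in \Lambda_R(0) \setminus \{0\}}|\omega(z+v)-\eta(v)| \leq R^{-2}
	\quad \Longrightarrow \quad |q_z-q(\eta)| \leq \rho_R.
\end{align}
This remains true if the excursions defining $q_z$ are confined to a set containing $\Lambda_R(z)$.

Let $f$ be $\Psi$ or $\Theta$.
We call a family of events $(\mathcal{P}_z)_{z \in \Z^d}$ a \emph{pattern for $f$}, with parameters $R \geq R_0$, $M \geq 0$, $\pi,\rho \in (0,1]$ and $\psi>0$, if the following hold:
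\begin{itemize}
	\item $\mathcal{P}_z$ is determined by the potential in $\Lambda_R(z)$, and $\P_s(\mathcal{P}_z) \geq \pi$ for $s \in [1/4,3/4]$.
	\item On $\mathcal{P}_z$, we have $\omega \leq M$ in $\Lambda_R(z)$.
	\item On $\mathcal{P}_z$ with $z \in \mathcal{V}$, we have $q_z \geq \rho$ and $f \geq \psi$ on $[q_z-\rho,q_z]$. This also holds if the excursions are confined to a set containing $\Lambda_R(z)$.
\end{itemize}

\begin{lem}\label{lem:pattern}
Patterns exist in the following two situations.
\begin{enumerate}
	\item If $G$ is more variable than $F$, there is a pattern for $\Psi$ with $\psi=\Psi(0)$, whose other parameters depend only on $d$, $t_0$, $t_1$ and $p$.
	\item If $f \in \{\Psi,\Theta\}$ is nonnegative on $[0,r_d)$, there is a pattern for $f$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), take $R:=R_0$ and $\mathcal{P}_z:=\{\omega \leq t_1 \text{ on } \Lambda_R(z)\}$.
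On this event, the excursions of length two give $q_z \geq e^{-t_1}/(2d)=:\rho$.
The remaining properties follow from Lemma~\ref{lem:var}, with $M:=t_1$ and $\pi:=p^{(2R+1)^d}$.

We turn to (2).
The function $\Psi$ is analytic on $(-1,1)$, with Taylor coefficients $\int e^{-kt}\,(dG-dF)(t)$, $k \geq 1$.
A law on $[0,1]$ is determined by its moments, so these do not all vanish.
Since $\Theta'=\Psi$, in either case $f$ is analytic and not identically zero.

The support of $F+G$ contains two points $t<t'$, and $q(t') \in (0,r_d)$.
Let $\eta_k$ be equal to $t$ at $k\xi_1$ and to $t'$ elsewhere.
Then $q(\eta_k)>q(t')$ and $q(\eta_k) \to q(t')$ as $k \to \infty$.
The zeros of $f$ cannot accumulate at $q(t')$.
Hence some $\eta=\eta_k$ satisfies $q(\eta) \in (0,r_d)$ and $f(q(\eta))>0$.

Put $\psi:=f(q(\eta))/2$.
Choose $R \geq R_0$ so large that $[q(\eta)-2\rho_R,q(\eta)+\rho_R]$ lies in $(0,r_d)$ and $f \geq \psi$ on it.
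Define
\begin{align*}
	\mathcal{P}_z:=\bigl\{ |\omega(z+v)-\eta(v)| \leq R^{-2} \text{ for all } v \in \Lambda_R(0) \bigr\}.
\end{align*}
For $s \in [1/4,3/4]$, the measure $F_s$ dominates $(F+G)/4$, so $\P_s(\mathcal{P}_z)$ is bounded away from zero.
By \eqref{eq:local}, the other conditions hold with $M:=t'+1$ and $\rho:=\rho_R$.
\end{proof}

\section{Strict inequality for the quenched exponent}\label{sect:qu}
We first prove the quenched part of Theorem~\ref{thm:var}, together with Theorem~\ref{thm:qu} for $d \geq 2$.
The travel cost need not be integrable, so we add a small constant to $Z$.
This preserves the form of \eqref{eq:one}.

\begin{lem}\label{lem:interp}
Assume \eqref{eq:C}, and fix $\lambda \geq 0$ and $x \in \Z^d \setminus \{0\}$.
Take $K$ with $K\|x\|_1>\alpha_F(\lambda,x)$, and put
\begin{align*}
	y:=nx,\qquad \varepsilon_N:=e^{-KN},\qquad
	\kappa_z:=\frac{B_z}{A_z+\varepsilon_N},\qquad
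	\Delta_z:=\int_{q_z-\kappa_z}^{q_z}\Psi(r)\,dr \geq 0.
\end{align*}
Then $\alpha_{F_s}(\lambda,x)$ is nondecreasing in $s$, and $\varepsilon_N/Z \to 0$ in $\P_s$-probability for every $s$.
Moreover,
\begin{align}\label{eq:interp}
	\alpha_F(\lambda,x)-\alpha_G(\lambda,x) \geq \int_0^1 \liminf_{n \to \infty}\frac1n\sum_{z \neq y}\E_s[\Delta_z]\,ds.
\end{align}
\end{lem}
\begin{proof}
Let a superscript $V$ indicate that all paths are confined to a finite set $V$ containing $0$ and $y$.
The expectation $\E_s[-\log(Z^V+\varepsilon_N)]$ is a polynomial in $s$.
By \eqref{eq:one} and \eqref{eq:Delta}, its derivative is $\sum_{z \in V \setminus \{y\}}\E_s[\Delta_z^V]$, and $\Delta_z^V \geq 0$.
As $V \uparrow \Z^d$, the quantities $Z^V$, $A_z^V$, $B_z^V$ and $q_z^V$ increase to $Z$, $A_z$, $B_z$ and $q_z<1$.
Bounded convergence and Fatou's lemma give, for $s'<s''$,
\begin{align}\label{eq:finite}
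	\E_{s''}[-\log(Z+\varepsilon_N)]-\E_{s'}[-\log(Z+\varepsilon_N)]
	\geq \int_{s'}^{s''}\sum_{z \neq y}\E_s[\Delta_z]\,ds.
\end{align}
The variables $-n^{-1}\log(Z+\varepsilon_N)$ are uniformly bounded.
By Proposition~\ref{prop:lyap}, their $\P_s$-expectations converge to $\alpha_{F_s}(\lambda,x) \wedge K\|x\|_1$.
This limit is nondecreasing in $s$ by \eqref{eq:finite}, and it is less than $K\|x\|_1$ at $s=1$.
Hence $\alpha_{F_s}(\lambda,x)<K\|x\|_1$ for all $s$, and the first two assertions follow.
A second use of Fatou's lemma in \eqref{eq:finite} gives \eqref{eq:interp}.
\end{proof}

\begin{prop}\label{prop:qu}
Let $d \geq 1$, assume \eqref{eq:C}, and let a pattern for $\Psi$ be given.
With $c$ and $C$ as in Lemma~\ref{lem:box},
\begin{align*}
	\alpha_F(x)-\alpha_G(x) \geq \frac{c\delta\pi\rho}{8C}\,\psi\|x\|_1,\qquad x \in \R^d.
\end{align*}
\end{prop}
\begin{proof}
By homogeneity and continuity, we may take $x \in \Z^d \setminus \{0\}$.
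We use Lemma~\ref{lem:interp} with $\lambda=0$.
For $z \in \mathcal{V}$, define
\begin{align*}
	X_z:=\frac{CW_z}{\bar{A}_z+\varepsilon_N+CW_z} \in [0,1].
\end{align*}
This variable is independent of $\mathcal{P}_z$.
On $\mathcal{P}_z$, parts (1) and (3) of Lemma~\ref{lem:box} give $\kappa_z \geq (c/C)X_z$.
So, by \eqref{eq:Delta}, on $\mathcal{P}_z$ we have
\begin{align*}
	\Delta_z \geq \psi(\kappa_z \wedge \rho) \geq \frac{c\rho\psi}{C}X_z.
\end{align*}
If $\omega(z)>\theta$, part (2) of the same lemma gives $X_z \geq (Z-\bar{A}_z)/(Z+\varepsilon_N)$.
Combining these facts with \eqref{eq:count}, we obtain for $s \in [1/4,3/4]$ and large $n$,
\begin{align*}
	\sum_{z \neq y}\E_s[\Delta_z]
	\geq \frac{c\pi\rho\psi}{C}\sum_{z \in \mathcal{V}}\E_s[X_z]
	\geq \frac{c\pi\rho\psi}{C} \cdot \frac{\delta N}{2}\,\E_s\biggl[ \frac{Z}{Z+\varepsilon_N}\1{\mathcal{E}} \biggr].
\end{align*}
The last expectation has lower limit at least $1/2$, by Lemmas~\ref{lem:obst} and \ref{lem:interp}.
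Now apply \eqref{eq:interp}.
\end{proof}

\begin{proof}[\bf Proof of the quenched part of Theorem~\ref{thm:var}]
Combine Lemma~\ref{lem:var}, Lemma~\ref{lem:pattern}(1) and Proposition~\ref{prop:qu}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:qu}]
For $d \geq 2$, combine Lemma~\ref{lem:pattern}(2) and Proposition~\ref{prop:qu}.

Let $d=1$ and $y=N$.
Let a superscript $+$ indicate that paths are confined to $[0,N]$.
The paths in $\Gamma$ that visit $-1$ have total weight at most
\begin{align*}
	P^0(H(-1)<H(N))\,e(-1,N,\omega) \leq \frac{N}{N+1}Z.
\end{align*}
Hence $Z^+ \leq Z \leq (N+1)Z^+$.
By (Qu) and Proposition~\ref{prop:lyap}, $\E_s[-\log Z^+]/N \to \alpha_{F_s}(1)$.
For $0 \leq z<N$ we have $A_z^+=0$, and so
\begin{align*}
	-\log Z^+=\log(e^{\omega(z)}-q_z^+)-\log B_z^+.
\end{align*}
Differentiating the polynomial $s \mapsto \E_s[-\log Z^+]$ shows that, for any $F$ and $G$ with finite means,
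\begin{align}\label{eq:d1}
	\alpha_F(1)-\alpha_G(1)=\lim_{N \to \infty}\frac1N\int_0^1\sum_{z=0}^{N-1}\E_s[\Theta(q_z^+)]\,ds.
\end{align}
If $F \gqu G$, every term is nonnegative.
Take a pattern for $\Theta$ from Lemma~\ref{lem:pattern}(2).
The terms with $R \leq z<N-R$ and $s \in [1/4,3/4]$ are then at least $\pi\psi$.
Thus $\alpha_F(1)-\alpha_G(1) \geq \pi\psi/2$.
\end{proof}

\section{Strict inequality for the annealed exponent}\label{sect:an}
This section proves Theorem~\ref{thm:an} and completes the proof of Theorem~\ref{thm:var}.
Here the derivative along the interpolation has an exact expression, valid without any order between $F$ and $G$.

\begin{lem}\label{lem:deriv}
The function $s \mapsto b_{F_s}(0,y)$ is continuous on $[0,1]$.
For $0<s<1$,
\begin{align}\label{eq:deriv}
	\frac{d}{ds}b_{F_s}(0,y)=\frac{1}{\E_s[Z]}\sum_{z \neq y}\E_s[B_z\Psi(q_z)],
\end{align}
and $\sum_{z \neq y}\E_s[B_z/(1-q_z)]<\infty$.
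\end{lem}
\begin{proof}
Put $\mathcal{L}_s(k):=\int e^{-kt}\,dF_s(t)$.
Let $\mathcal{R}$ be the set of sites visited before time $H(y)$, and $\ell_z$ the number of visits to $z$ before that time.
Then
\begin{align*}
	\E_s[Z]=E^0\Biggl[ \prod_{z \in \mathcal{R}}\mathcal{L}_s(\ell_z)\1{\{H(y)<\infty\}} \Biggr],
\end{align*}
which is positive and continuous in $s$.
Since $F \not\equiv G$, we have $\mathcal{L}_s(1)<1$ for $0<s<1$.
Consequently
\begin{align*}
	\sum_{z \in \mathcal{R}}\prod_{v \in \mathcal{R} \setminus \{z\}}\mathcal{L}_s(\ell_v) \leq \#\mathcal{R}\,\mathcal{L}_s(1)^{\#\mathcal{R}-1}
\end{align*}
is bounded uniformly in the path, and locally uniformly in $s \in (0,1)$.
We may therefore differentiate under the expectation and rearrange the sums.
For $k \geq 1$,
\begin{align*}
	E^0\Biggl[ \1{\{\ell_z=k,\,H(y)<\infty\}}\prod_{v \in \mathcal{R} \setminus \{z\}}\mathcal{L}_s(\ell_v) \Biggr]=\E_s[B_zq_z^{k-1}].
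\end{align*}
Summing over $k$ and $z$ proves the last assertion.
Since $\Psi(q)=\sum_{k \geq 1}q^{k-1}(\mathcal{L}_0(k)-\mathcal{L}_1(k))$, we also get $\frac{d}{ds}\E_s[Z]=-\sum_z\E_s[B_z\Psi(q_z)]$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:an} and of the annealed part of Theorem~\ref{thm:var}]
In both cases $F \gan G$, so every term in \eqref{eq:deriv} is nonnegative.
Take a pattern for $\Psi$ from Lemma~\ref{lem:pattern}, using part (2) for Theorem~\ref{thm:an} and part (1) for Theorem~\ref{thm:var}.
Let $s \in [1/4,3/4]$ and let $N$ be large.
We use Lemma~\ref{lem:box}(3) with the independence of $W_z$ and $\mathcal{P}_z$, and then Lemma~\ref{lem:box}(2) with \eqref{eq:count}.
This gives
\begin{align*}
	\sum_{z \neq y}\E_s[B_z\Psi(q_z)]
	\geq c\pi\psi\sum_{z \in \mathcal{V}}\E_s[W_z]
	\geq \frac{c\pi\psi}{C} \cdot \frac{\delta N}{2}\,\E_s[Z\1{\mathcal{E}}].
\end{align*}
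Since $Z \leq 1$, Lemma~\ref{lem:obst} yields $\E_s[Z\1{\mathcal{E}}] \geq \E_s[Z]-\P_s(\mathcal{E}^c) \geq \E_s[Z]/2$.
Integrating \eqref{eq:deriv} over $s$, we find
\begin{align*}
	b_F(0,y)-b_G(0,y) \geq \frac{c\delta\pi}{8C}\,\psi N.
\end{align*}
Take $y=nx$ and let $n \to \infty$.
The resulting inequality extends to $x \in \R^d$ by homogeneity and continuity.
\end{proof}

\section{Strict inequalities for the rate functions}\label{sect:rate}
We now prove Theorem~\ref{thm:rate}.
The interior of the unit ball follows quickly from the previous sections.

\begin{proof}[\bf Proof of Theorem~\ref{thm:rate}(1)]
Adding $\lambda \geq 0$ to both potentials replaces $\Psi(r)$, $\Xi(c)$ and $\Theta(r)$ by $e^{-\lambda}\Psi(re^{-\lambda})$, $\Xi(ce^{-\lambda})$ and $\Theta(re^{-\lambda})$.
So it preserves both orders.
For $0<\|x\|_1<1$, the suprema in \eqref{eq:rates} are attained at finite values of $\lambda$; see \cite[Section~5]{Kub20}.
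If $\lambda$ attains the supremum for $I_G(x)$, Theorem~\ref{thm:qu} gives
\begin{align*}
	I_F(x)-I_G(x) \geq \alpha_F(\lambda,x)-\alpha_G(\lambda,x)>0.
\end{align*}
For $J$, use Theorem~\ref{thm:an} in the same way.
\end{proof}

Every path in $\Gamma$ has at least $N$ steps.
Hence, for $\|x\|_1=1$, the functions under the suprema in \eqref{eq:rates} are nondecreasing in $\lambda$, and
\begin{align}\label{eq:limit}
	I_\phi(x)=\lim_{\lambda \to \infty}(\alpha_\phi(\lambda,x)-\lambda),\qquad
	J_\phi(x)=\lim_{\lambda \to \infty}(\beta_\phi(\lambda,x)-\lambda).
\end{align}
So on the boundary we need estimates that are uniform in $\lambda$.
Call a time $k$ with $0<k<|\gamma|$ a \emph{turn} of $\gamma$ if $\gamma_{k+1}-\gamma_k \neq \gamma_k-\gamma_{k-1}$.
In this section, the letters $M$ and $\delta$ denote new constants.

\begin{lem}\label{lem:turn}
For $M,\nu>0$ there is $\delta=\delta(d,M,\nu) \in (0,1)$ such that the following holds for every $\phi$ and $\lambda \geq 0$.
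With high probability, the paths in $\Gamma$ with at most $2N$ steps and at most $\delta N$ turns have total weight at most
\begin{align*}
	\exp\biggl\{ -N\biggl( \lambda+\log(2d)+\int (t \wedge M)\,d\phi(t)-2\nu \biggr) \biggr\}.
\end{align*}
\end{lem}
\begin{proof}
The number of these paths is at most $2N\sum_{j \leq \delta N}\binom{2N}{j}(2d)^{j+1}$.
For small $\delta$ and large $N$, this is at most $\exp\{N\min(\nu,\nu^2/M^2)\}$.
For a fixed path, add up $\omega \wedge M$ over its first $N$ distinct sites.
By Hoeffding's inequality, the sum falls more than $\nu N$ below its mean with probability at most $e^{-2\nu^2N/M^2}$.
A union bound finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:rate}(3)]
By symmetry, consider $y=N\xi_1$.
The straight path gives $I_\phi(\xi_1) \leq \log(2d)+\int t\,d\phi$.
For the opposite inequality, take $M$, $\nu$ and $\delta$ as in Lemma~\ref{lem:turn}.
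A path in $\Gamma$ with at most $(1+\delta/2)N$ steps has at most $\delta N/2$ steps different from $\xi_1$, and hence at most $\delta N$ turns.
The longer paths have total weight at most $e^{-\lambda(1+\delta/2)N}$.
Thus
\begin{align*}
	\alpha_\phi(\lambda,\xi_1)-\lambda \geq \min\biggl\{ \frac{\lambda\delta}{2},\ \log(2d)+\int (t \wedge M)\,d\phi-2\nu \biggr\}.
\end{align*}
Let $\lambda \to \infty$, and then $M \to \infty$ and $\nu \to 0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:rate}(2)]
We start with $J$.
Put $\varsigma:=-\log\int e^{-t}\,d\phi$.
For $k \geq 1$ we have $e^{-k\varsigma} \leq \int e^{-kt}\,d\phi \leq e^{-\varsigma}$.
So the mean of $\exp\{-\sum_{k<|\gamma|}\omega(\gamma_k)\}$ lies between $e^{-\varsigma|\gamma|}$ and $e^{-\varsigma N}$ for every $\gamma \in \Gamma$.
For $\|x\|_1=1$, this gives
\begin{align*}
	\beta_{\delta_0}(\lambda,x)+\varsigma \leq \beta_\phi(\lambda,x) \leq \beta_{\delta_0}(\lambda+\varsigma,x).
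\end{align*}
By \eqref{eq:limit}, $J_\phi(x)=J_{\delta_0}(x)+\varsigma$, and $J_{\delta_0}(x) \leq \log(2d)$.
The formula for $J_F(x)-J_G(x)$ follows, and it is positive by Lemma~\ref{lem:var}.

We turn to $I$.
Let $x$ have at least two nonzero coordinates.
We may assume $I_F(x)<\infty$.

\smallskip
\emph{Step 1: choice of constants.}
Put $\phi:=F_{1/2}$.
By Lemma~\ref{lem:interp}, $I_\phi(x) \leq I_F(x)<\infty$.
We claim that
\begin{align*}
	I_\phi(x)<\log(2d)+\int t\,d\phi.
\end{align*}
This is clear if the mean is infinite.
Otherwise, Jensen's inequality applied to the uniform measure on the shortest paths gives
\begin{align*}
	\alpha_\phi(\lambda,x)-\lambda \leq \log(2d)+\int t\,d\phi+\sum_{i=1}^d|x_i|\log|x_i|,
\end{align*}
first for rational $x$ on the unit sphere and then by continuity.
The last sum is negative, which proves the claim.
Hence there are $\chi,M,\nu>0$ and $s_0 \in (0,1/2)$ such that
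\begin{align*}
	I_\phi(x)<\chi \leq \log(2d)+\int (t \wedge M)\,dF_s-2\nu,\qquad s \in [s_0,1/2].
\end{align*}
Let $\delta$ be given by Lemma~\ref{lem:turn}.

Next choose $M'$ so that, for every $s$, the following holds with high $\P_s$-probability:
no path from $0$ with at most $2N$ steps has $3^{-d}\delta N/5$ or more sites of potential above $M'$ within $\ell^\infty$-distance $1$.
Such an $M'$ exists because the probability of failure is at most
\begin{align*}
	(2d)^{2N}\,2^{3^d(2N+1)}\,(1-F_s(M'))^{3^{-d}\delta N/5}.
\end{align*}

\smallskip
\emph{Step 2: typical paths have many good turns.}
Fix $\lambda \geq 8\chi/\delta$.
Let $x'$ be a rational point with $\|x'\|_1=1$, so close to $x$ that $\alpha_\phi(\lambda,x')<\lambda+\chi$.
By Lemma~\ref{lem:interp}, $\alpha_{F_s}(\lambda,x')<\lambda+\chi$ for all $s \leq 1/2$.
Fix $s \in [s_0,1/2]$, and let $y$ run through the multiples of a lattice point in the direction $x'$.

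The paths with more than $(1+\delta/8)N$ steps have total weight at most $e^{-(\lambda+\chi)N}$.
By Lemma~\ref{lem:turn}, with high probability the same bound holds for the remaining paths with at most $\delta N$ turns.
So, with high probability, at least half of $Z$ is carried by paths with at most $(1+\delta/8)N$ steps and more than $\delta N$ turns.

Call a turn $k$ of $\gamma$ \emph{good} if both of the following hold:
\begin{itemize}
	\item[(a)] $\gamma$ visits each of $\gamma_{k-1}$ and $\gamma_k$ only once.
	\item[(b)] The site $z':=\gamma_{k-1}+\gamma_{k+1}-\gamma_k$ satisfies $z' \neq y$ and $\omega(z') \leq M'$.
\end{itemize}
Under (a), the two steps at the turn are perpendicular, and $z'$ is the fourth corner of the square they span.
A path as above spends at most $2(|\gamma|-N) \leq \delta N/4$ time units at sites that it visits more than once.
So at most $\delta N/2$ of its turns violate (a).
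By the choice of $M'$, with high probability at most $\delta N/5+3^d$ of the others violate (b), simultaneously for all these paths.
Each of them then has at least $\delta N/4$ good turns.
Let $Y_z$ be the total weight of the paths in $\Gamma$ having a good turn at the site $z$.
We have shown that with high probability,
\begin{align}\label{eq:good}
	\sum_{z \neq y}Y_z \geq \frac{\delta N}{8}Z.
\end{align}

\smallskip
\emph{Step 3: flipping a good turn.}
By (a), $B_z \geq Y_z/u_z$.
If $\gamma$ has a good turn $k$ at $z$, then replacing $\gamma_k$ by $z'$ produces a path in $\Gamma$ that avoids $z$ and has weight at least $e^{-M'}w(\gamma)/u_z$.
The new path visits $\gamma_{k-1}$ only once, and together with this neighbor of $z$ it determines $\gamma$.
So the map is at most $2d$-to-one, and
\begin{align*}
	A_z \wedge B_z \geq \frac{e^{-M'}Y_z}{2du_z}.
\end{align*}
Use the notation of Lemma~\ref{lem:interp}.
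By \eqref{eq:Delta} and Lemma~\ref{lem:var},
\begin{align*}
	\Delta_z \geq \Psi(0)\biggl( \kappa_z \wedge q_z+\frac{(\kappa_z-q_z)^+}{(1+\kappa_z)^2} \biggr)
	\geq \Psi(0)\frac{\kappa_z}{(1+\kappa_z)^2}
	\geq \Psi(0)\frac{A_z \wedge B_z}{2(A_z+\varepsilon_N+B_z)}.
\end{align*}
Formula \eqref{eq:one} gives $u_z(A_z+\varepsilon_N+B_z) \leq Z+\varepsilon_N$.
Therefore
\begin{align*}
	\Delta_z \geq \frac{\Psi(0)e^{-M'}}{4d} \cdot \frac{Y_z}{Z+\varepsilon_N}.
\end{align*}
Together with \eqref{eq:good} and Lemma~\ref{lem:interp}, this yields
\begin{align*}
	\alpha_F(\lambda,x')-\alpha_G(\lambda,x') \geq \Bigl( \frac12-s_0 \Bigr)\frac{\Psi(0)e^{-M'}\delta}{32d}.
\end{align*}
The right side is positive and depends on neither $x'$ nor $\lambda$.
Let $x' \to x$ and then $\lambda \to \infty$.
By \eqref{eq:limit}, $I_F(x)>I_G(x)$.
\end{proof}

\section{Discussion on the optimality of the orders}\label{sect:opt}
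It remains to prove Theorem~\ref{thm:opt}.
Passing from $(F,G)$ to $(F^{\phi,\epsilon},G^{\phi,\epsilon})$ multiplies $\Psi$ and $\Theta$ by $\epsilon$.
So the ``only if'' parts of (1) and (2) follow from Theorems~\ref{thm:an} and \ref{thm:qu}.
For the converses, we perturb a constant potential whose excursion weight lies where the order fails.

\begin{proof}[\bf Proof of Theorem~\ref{thm:opt}(1)]
Suppose that $F \gan G$ fails.
By continuity, there is $\tau>0$ with $\Psi(q(\tau))<0$.
Put $\psi:=|\Psi(q(\tau))|/2$, and choose $R$ so that $\Psi(r) \leq -\psi$ whenever $|r-q(\tau)| \leq \rho_R$.
Let $0<\epsilon \leq 1/2$ and $0<s<1$.
In this proof, $\E$ refers to the marginal $(1-\epsilon)\delta_\tau+\epsilon F_s$.
All estimates are uniform in $s$, $y$ and $z$.
Set $\sigma:=(1-e^{-\tau})/(2d)$.

Fix $z \neq y$.
For $v \in \Z^d$, let $T_v$ be the least $j \geq 0$ such that $v+j\xi_1$ belongs to $\{y,z\}$ or has potential $\tau$.
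We claim that, with $C':=2e^{2\tau}/\sigma^2$,
\begin{align}\label{eq:run}
	\E[B_z\1{\{T_v=j\}}] \leq (C'\epsilon)^j\,\E[B_z],\qquad j \geq 0.
\end{align}
To see this, write $B_z$ as the product of the weight of the part before the visit to $z$ and that of the part after it.
As a function of the potential $t$ at a site $v' \notin \{y,z\}$, each factor has the form $A'+B'/(e^t-q')$, as in \eqref{eq:one}.
Here $q'$ is the weight of the excursions from $v'$ that avoid $y$ and $z$.
If $v'+\xi_1$ belongs to $\{y,z\}$ or has potential $\tau$, then $q' \leq 1-\sigma$.
In that case, resetting the potential at $v'$ to $\tau$ divides $B_z$ by at most $(e^\tau/\sigma)^2$.

On $\{T_v=j\}$, reset the sites $v+(j-1)\xi_1,\dots,v$ in this order.
Let $B_z^*$ be the resulting value of $B_z$, which does not depend on the potential at these $j$ sites.
Then
\begin{align*}
	\E[B_z\1{\{T_v=j\}}] \leq (e^\tau/\sigma)^{2j}\epsilon^j\,\E[B_z^*],\qquad
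	\E[B_z] \geq (1-\epsilon)^j\,\E[B_z^*].
\end{align*}
This proves \eqref{eq:run}.

Put $T:=T_{z+\xi_1}$.
Considering $T+1$ straight steps from $z$ shows that $1-q_z \geq \sigma(2d)^{-T}$.
Also $|\Psi(q_z)| \leq 1/(1-q_z)$.
By \eqref{eq:run}, for small $\epsilon$,
\begin{align}\label{eq:UI}
	\E\biggl[ \frac{B_z}{1-q_z}\1{\{T \geq 1\}} \biggr] \leq \frac{4dC'\epsilon}{\sigma}\E[B_z],\qquad
	\E\biggl[ \frac{B_z}{1-q_z} \biggr] \leq \frac{2}{\sigma}\E[B_z].
\end{align}
Suppose $y \notin \Lambda_R(z)$.
Let $\mathcal{F}$ be the event that $\omega(v) \neq \tau$ for some $v \in \Lambda_R(z) \setminus \{z\}$.
Outside $\mathcal{F}$, we have $\Psi(q_z) \leq -\psi$ by \eqref{eq:local}.
By \eqref{eq:run}, $\E[B_z\1{\mathcal{F}}]=O(\epsilon)\E[B_z]$.
Splitting according to whether $T=0$ and using \eqref{eq:UI}, we also get $\E[B_z|\Psi(q_z)|\1{\mathcal{F}}]=O(\epsilon)\E[B_z]$.
So we can fix $\epsilon$ such that
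\begin{align*}
	\E[B_z\Psi(q_z)] \leq -\frac{\psi}{2}\E[B_z] \qquad \text{whenever } y \notin \Lambda_R(z).
\end{align*}
There are at most $(2R+1)^d$ other sites $z$.
For them we use \eqref{eq:UI} and the bound $\E[B_z] \leq 2e^\tau\E[u_zB_z] \leq 2e^\tau\E[Z]$.
Finally, \eqref{eq:UI} and \eqref{eq:one} give
\begin{align*}
	\sum_{z \neq y}\E[B_z] \geq \frac{\sigma}{2}\sum_{z \neq y}\E[Z-A_z] \geq \frac{\sigma}{2}N\,\E[Z].
\end{align*}
Altogether, $\sum_z\E[B_z\Psi(q_z)] \leq (-\psi\sigma N/4+O(1))\E[Z]$.
Apply Lemma~\ref{lem:deriv} to $F^{\phi,\epsilon}$ and $G^{\phi,\epsilon}$ with $\phi=\delta_\tau$, and integrate over $s$.
We conclude that
\begin{align*}
	\beta_{F^{\phi,\epsilon}}(x)-\beta_{G^{\phi,\epsilon}}(x) \leq -\frac{\epsilon\psi\sigma}{4}\|x\|_1,\qquad x \in \R^d.
\end{align*}
So the comparison fails in every direction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:opt}(2)]
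Suppose that $F \gqu G$ fails.
Take $\tau>0$ with $\Theta(q(\tau))<0$, and choose $\psi$, $R$, $\sigma$ and $\E$ as above, with $\Theta$ in place of $\Psi$.
Since $\Theta'=\Psi$, we have $|\Theta(r)| \leq |\Theta(0)|+1/(1-r)$ on $[0,1)$.
Let $T$ be the number of consecutive sites $z+1,z+2,\dots$ whose potential differs from $\tau$.
Then $\P(T \geq j) \leq \epsilon^j$ and $1-q_z^+ \geq \sigma 2^{-T}$.
Hence, for small $\epsilon$, the second moments of $\Theta(q_z^+)$ are bounded uniformly in $\epsilon$, $s$, $N$ and $z$.

For $R \leq z<N-R$, \eqref{eq:local} gives $\Theta(q_z^+) \leq -\psi$ outside an event of probability at most $2R\epsilon$.
By the Cauchy--Schwarz inequality, $\E[\Theta(q_z^+)] \leq -\psi/2$ for these $z$ if $\epsilon$ is small.
Formula \eqref{eq:d1} with $\phi=\delta_\tau$ now gives $\alpha_{F^{\phi,\epsilon}}(1)-\alpha_{G^{\phi,\epsilon}}(1) \leq -\epsilon\psi/2$.
\end{proof}

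\begin{proof}[\bf Proof of Theorem~\ref{thm:opt}(3)]
Here $A_z>0$, because $d \geq 2$ and $z \notin \{0,y\}$.
By \eqref{eq:one} and \eqref{eq:Delta}, the stated inequality says that
\begin{align}\label{eq:site}
	\int_{q_z-\kappa}^{q_z}\Psi(r)\,dr \geq 0,\qquad \kappa:=B_z/A_z.
\end{align}
This follows from \eqref{eq:C}.
Conversely, assume that \eqref{eq:site} always holds.

First take $\omega \equiv \tau>0$, $y=\xi_1$ and $z=k\xi_2$.
Then $A_z \geq e^{-\tau}/(2d)$ and $0<B_z \leq e^{-\tau k}$, while $q_z \to q(\tau)$ as $k \to \infty$.
Dividing \eqref{eq:site} by $\kappa$ and letting $k \to \infty$ gives $\Psi(q(\tau)) \geq 0$.
Hence $\Psi \geq 0$ on $[0,r_d)$.

Next take $z=2\xi_1$ and $y=4\xi_1$.
Let $\omega=M$ at the neighbors of $z$ and $\omega=\tau$ elsewhere.
Then $q_z \leq e^{-M}$, and $\kappa$ is continuous in $\tau \in [0,\infty)$.
At $\tau=0$ we have $B_z \leq e^{-M}$, while a detour through $2\xi_2$ and $y+2\xi_2$ gives $A_z \geq (2d)^{-8}$.
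For general $\tau$, the straight path gives $B_z \geq (2d)^{-4}e^{-\tau-2M}$.
Every path in $\Gamma$ that avoids $z$ pays the potential $\tau$ at least twice, so $A_z \leq e^{-2\tau}$.
Thus $\kappa$ takes every value in $[(2d)^8e^{-M},\infty)$ as $\tau$ varies.
Given $c>0$ and large $M$, choose $\tau$ with $\kappa=c$.
Letting $M \to \infty$ in \eqref{eq:site} gives $\Xi(c) \geq 0$.
\end{proof}

We end with two examples that separate the orders.

\begin{rem}\label{rem:examples}
(1) Let $F:=(16\delta_1+\delta_2+\delta_4)/18$ and $G:=(8\delta_0+8\delta_2+2\delta_3)/18$.
The test function $t \wedge 3$ shows that $G$ is not more variable than $F$.
On the other hand, for every $C^2$ function $h$,
\begin{align*}
	\int h\,(dG-dF)=\frac{1}{18}\int_0^2(1-|v-1|)\bigl( 8h''(v)-h''(v+2) \bigr)\,dv.
\end{align*}
The test functions defining $\Psi$ on $[0,1)$ and $\Xi$ satisfy $0 \leq h''(v+2) \leq e^2h''(v)$, and $e^2<8$.
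So \eqref{eq:C} holds.
The two means are equal, so $\Theta(0)=0$ and $\Theta \geq 0$ on $[0,1)$.
Thus $F \gqu G$ and $F \gan G$ in every dimension.

(2) The annealed order does not suffice for the quenched comparison.
Let $G:=\epsilon\delta_0+(1-\epsilon)\delta_M$ with $0<4d\sqrt{\epsilon}<1$, and let $F:=\delta_\tau$ with $e^{-\tau}=\int e^{-t}\,dG$.
Since $u \mapsto u/(1-ru)$ is convex on $[0,1]$ for $0 \leq r<1$, Jensen's inequality gives $F \gan G$.
Hence $\beta_F(\xi_1)>\beta_G(\xi_1)$.
However, $\alpha_F(\xi_1) \leq \log(2d/\epsilon)$, whereas a union bound over self-avoiding paths gives $\alpha_G(\xi_1) \geq M/2$.
So $\alpha_F(\xi_1)<\alpha_G(\xi_1)$ for large $M$.
\end{rem}

\end{document}
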